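\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\MBM}{\textsf{MBM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs for Two-Pass Streaming Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konrad and Naidu [APPROX'21] proved two theorems about two-pass streaming algorithms for \textsf{Maximum Bipartite Matching} whose first pass does nothing but run \Greedy. We give short, self-contained proofs of both.

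The first says that such an algorithm needs $n^{1+\Omega(1/\log\log n)}$ space to achieve a $(2/3+\epsilon)$-approximation. The original proof extends the Ruzsa--Szemer\'edi graphs of Goel et al.\ [SODA'12] and then reduces to their communication lower bound. We use neither of these results. Our hard graph consists of translations of a discrete torus, the first-pass matching is the translation by zero, and the space bound follows from one exponential moment computation.

The second gives the approximation factor of an algorithm that combines subsampling with degree-bounded semi-matchings. We replace its analysis by a charging game, Wald's equation and a martingale with one observation: the vertices whose coins have been inspected, together with the saturated vertices, form a vertex cover.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{semi-streaming} algorithm \cite{fkmsz05} reads the edges of an $n$-vertex graph in adversarial order, possibly several times, using $O(n\operatorname{polylog} n)$ bits of memory. For \textsf{Maximum Bipartite Matching} (\MBM), one pass suffices for a $\frac12$-approximation: the algorithm \Greedy{} keeps an arriving edge whenever both of its endpoints are still unmatched.

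Konrad, Magniez and Mathieu \cite{kmm12} showed that a second pass helps. Later algorithms run \Greedy{} in the first pass and spend the second pass looking for augmenting paths of length three. They do so either with semi-matchings of bounded degree \cite{ehm16,kt17} or by subsampling the first-pass matching \cite{k18}; the latter reaches the factor $2-\sqrt2$. We call a two-pass algorithm \emph{Greedy-first} if its first pass only runs \Greedy. Konrad and Naidu \cite{kn21} proved a lower bound for this class and analysed a common generalisation of the two techniques.

\subparagraph*{Our Results.}
Our main contribution is a direct proof of their lower bound.

\begin{theorem}[{\cite[Theorem 1]{kn21}}]\label{thm:lb}
Fix $\epsilon,\rho>0$. A possibly randomised Greedy-first algorithm that, on every stream of an $n$-vertex bipartite graph, finds a $(\frac23+\epsilon)$-approximate matching with probability at least $\rho$ uses $n^{1+\Omega(1/\log\log n)}$ bits of space.
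\end{theorem}

The proof in \cite{kn21} rests on work of Goel, Kapralov and Khanna \cite{gkk12}. It takes their Ruzsa--Szemer\'edi (RS) graphs, adds mirrored induced matchings to create a near-perfect matching, and completes this to a perfect matching for \Greedy{} to find. It then converts a protocol for the modified input distribution into one for the distribution of \cite{gkk12}, and invokes the communication lower bound proved there. We shorten this route in three ways.
\begin{enumerate}
\item \textbf{The first-pass matching is the diagonal.} Both sides of the RS graph are copies of one set, and the matching that joins the two copies of each point is perfect. None of its edges lies inside the vertex set of an induced matching. No extension, completion or reduction is therefore needed.
\item \textbf{The graph lives on a torus.} We use $\mathbb Z_{2m}^m$ in place of a box, and random sign vectors in place of a set system. There are no boundary vertices and no families of coloured strips, and all sizes are exact.
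\item \textbf{Memory states are counted directly.} A three-step inequality takes the place of the communication lower bound.
\end{enumerate}
The resulting argument includes the construction of the graph. Its only outside tools are the inequalities of Hoeffding and Jensen.

We also give a short proof of the algorithmic theorem of \cite{kn21}. Here $\mu$ is the size of a maximum matching of the input graph.

\begin{theorem}[{\cite[Theorem 2]{kn21}}]\label{thm:ub}
Let $p\in(0,1]$ and let $d\ge1$ be an integer. Algorithm~\ref{alg:main} is a two-pass semi-streaming algorithm for \MBM{} that, with probability $1-O(\mu^{-18})$, achieves the approximation factor
\[
\begin{cases}
\frac12+\big(\frac1{d+p}-\frac1{2d}\big)p-o(1) & \text{if } p\le d(\sqrt2-1),\\[2pt]
\frac12+\frac{d-p}{6d+2p}-o(1) & \text{otherwise,}
\end{cases}
\]
as $\mu\to\infty$. The best value, $2-\sqrt2-o(1)$, is attained at $(d,p)=(1,\sqrt2-1)$ and at $(d,p)=(2,2\sqrt2-2)$.
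\end{theorem}

\subparagraph*{Discussion.}
Both theorems are due to Konrad and Naidu, and our proofs keep several earlier ideas. Building induced matchings from translations in nearly orthogonal directions, with vertices coloured periodically by a linear form, goes back to Fischer et al.\ \cite{flnrrs02} and was refined in \cite{gkk12}. Our torus is a streamlined version of that construction. Deleting a few random edges and then attaching pendant edges outside one induced matching is the scheme of \cite{gkk12}. Presenting a perfect matching first, so that the first pass is wasted, is the idea of \cite{kn21}.

The closest recent work is the framework of Assadi, Jiang and Xiang \cite{ajx26a}, which simplifies one-pass lower bounds by means of extended RS graphs and a general compression lemma. Their graphs tolerate edges between classes of equal colour, which is also why our diagonal is harmless, and their compression lemma plays the role of our counting step. We need neither in its general form.

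On the algorithmic side, the subsampling lemma (Lemma~\ref{lem:sample}) was proved for $d=1$ in expectation in \cite{kmm12}, for $d=1$ with high probability in \cite{k18}, and for all $d$ in \cite{kn21}, whose proof also uses deferred decisions. Our vertex cover argument is a randomised counterpart of the fact that the saturated vertices of a maximal $b$-matching cover all edges. Bhattacharya et al.\ \cite{bksw23} use that fact to obtain a deterministic two-pass $(2-\sqrt2-\epsilon)$-approximation with a different algorithm. Our count of augmenting paths follows \cite{ehm16,k18,kn21}.

\subparagraph*{Further Related Work.}
Assadi, Jiang and Xiang \cite{ajx26b} have shown that $\frac12$ is the optimal one-pass factor. That bound does not carry over to Greedy-first algorithms, which reach $2-\sqrt2$. Lower bounds for unrestricted two-pass algorithms, at factors larger than $\frac23$, appear in \cite{a22,kn24}. Feldman and Szarf \cite{fs21} design algorithms that do not begin with a maximal matching.

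\subparagraph*{Outline.}
Section~\ref{sec:prelim} fixes the model and states two classical tools. Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb} and Theorem~\ref{thm:ub} in Section~\ref{sec:ub}; the two sections are independent. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\mu(G)$ for the size of a maximum matching of $G$. Every vertex cover of $G$ has at least $\mu(G)$ vertices, and every maximal matching has at least $\mu(G)/2$ edges. If $M$ is a matching in $G=(A,B,E)$, then $A(M)$ and $B(M)$ are its endpoints on the two sides. A matching is \emph{induced} if no other edge joins two of its endpoints.

A Greedy-first algorithm begins its second pass knowing only the output of \Greedy. The second pass is arbitrary and sees the same stream. The algorithm achieves an $\alpha$-approximation if, at the end, it outputs a matching of the input graph $G$ with at least $\alpha\mu(G)$ edges. In the lower bound, we do not charge for storing the first-pass matching, the random bits or the position in the stream.

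\subparagraph*{Two Classical Tools.}

\begin{lemma}[Hoeffding \cite{h63}]\label{lem:hoeffding}
Let $X$ be a sum of $k\ge1$ independent $\{0,1\}$-valued random variables, and let $\lambda\ge0$. Then $\Pr[X\ge\E X+\lambda]$ and $\Pr[X\le\E X-\lambda]$ are each at most $e^{-2\lambda^2/k}$.
\end{lemma}

\begin{lemma}[K\H{o}nig \cite{k16}]\label{lem:konig}
The edges of a bipartite multigraph of maximum degree at most $d$ can be partitioned into $d$ matchings.
\end{lemma}

\section{Lower Bound}\label{sec:lb}

We construct a graph with many large induced matchings and hide a few random edges of each. The end of the stream then selects one of these matchings, and the algorithm has to name many of its surviving edges.

Fix $0<\delta\le\min\{\epsilon/2,1/2\}$ such that $1/\delta$ is an integer. Let $m$ be a positive multiple of $1/\delta$, and put
\[
N=(2m)^m,\qquad r=\tfrac12(1-\delta)N,\qquad t=\lfloor e^{\delta^2m/4}\rfloor .
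\]
Both $r=(1-\delta)m\,(2m)^{m-1}$ and $\delta r$ are integers.

\subsection{Ruzsa--Szemer\'edi Graphs on a Torus}

Choose $u_1,\dots,u_t\in\{-1,1\}^m$ such that
\begin{equation}\label{eq:orth}
|\ip{u_i}{u_j}|<\delta m\qquad\text{for all } i\ne j .
\end{equation}
Such vectors exist. For independent uniform vectors, a given pair violates \eqref{eq:orth} with probability at most $2e^{-\delta^2m/2}$ by Lemma~\ref{lem:hoeffding}, and $\binom t2\cdot 2e^{-\delta^2m/2}<1$.

Let $A=\{a_x\}$ and $B=\{b_x\}$ be two sets of $N$ vertices, indexed by $x\in\mathbb Z_{2m}^m$, and let
\[
P=\{a_xb_x : x\in\mathbb Z_{2m}^m\}
\]
be the diagonal perfect matching. For $i\in[t]$, let $h_i(x)\in\{0,\dots,2m-1\}$ be the residue of $\ip{u_i}{x}$ modulo $2m$, and define
\begin{gather*}
A_i=\{a_x : 0\le h_i(x)<m-\delta m\},\qquad
B_i=\{b_x : m\le h_i(x)<2m-\delta m\},\\
M_i=\{a_xb_{x+u_i} : a_x\in A_i\}.
\end{gather*}

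\begin{lemma}\label{lem:rs}
For each $i\in[t]$, the set $M_i$ is a perfect matching between $A_i$ and $B_i$, and $|M_i|=r$. No edge of $P$, and no edge of $M_j$ with $j\neq i$, joins $A_i$ to $B_i$. In particular, $P,M_1,\dots,M_t$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The map $h_i$ is a surjective homomorphism onto $\mathbb Z_{2m}$, so it takes each value $N/(2m)$ times. Hence $|A_i|=|B_i|=r$. Translation by $u_i$ is a bijection that shifts $h_i$ by $\ip{u_i}{u_i}=m$, which gives the first assertion.

An edge of $P$ or $M_j$ has the form $a_xb_{x+v}$ with $v=0$ or $v=u_j$. In both cases $|\ip{u_i}{v}|<\delta m$. If $a_x\in A_i$, then $h_i(x+v)$ is therefore congruent to an integer in $(-\delta m,m)$. No such integer is congruent modulo $2m$ to one in $[m,2m-\delta m)$, so $b_{x+v}\notin B_i$.
\end{proof}

\subsection{Lower Bound Proof}

The hard streams $\pi_1,\dots,\pi_t$ are defined in Figure~\ref{fig:hard}. They differ only in their last block.

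\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item For each $v\in A\cup B$, add a new vertex $v'$ on the side opposite to $v$. There are now $4N$ vertices.
\item Independently for each $j\in[t]$, let $E_j$ be a uniformly random subset of $M_j$ of size $(1-\delta)r$.
\item For $i\in[t]$, let $C_i=(A\setminus A_i)\cup(B\setminus B_i)$ and $F_i=\{vv' : v\in C_i\}$.
\item The stream $\pi_i$ consists of the blocks $P,E_1,\dots,E_t,F_i$ in this order, each sorted by a fixed rule. Its graph is $G_i$.
\end{enumerate}
\end{minipage}}
\caption{The hard input streams.}\label{fig:hard}
\end{figure}

\begin{lemma}\label{lem:instance}
On $\pi_i$, \Greedy{} returns $P$. Moreover, every $(\frac23+\epsilon)$-approximate matching of $G_i$ contains at least $\delta N$ edges of $E_i$.
\end{lemma}

\begin{proof}
\Greedy{} accepts all of $P$, and every later edge has an endpoint in $A\cup B$.

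We have $|C_i|=2(N-r)=(1+\delta)N$. Since $F_i\cup E_i$ is a matching,
\[
\mu(G_i)\ge(1+\delta)N+\tfrac12(1-\delta)^2N\ge\tfrac32N .
\]
By Lemma~\ref{lem:rs}, every edge of $G_i$ outside $E_i$ meets $C_i$, so a matching has at most $|C_i|$ such edges. A $(\frac23+\epsilon)$-approximate matching thus has at least $(\frac23+\epsilon)\frac32N-(1+\delta)N\ge\delta N$ edges in $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that the algorithm uses $s$ bits. Let $W$ be the number of indices $i$ for which it succeeds on $\pi_i$. By averaging, we can fix its random bits so that $\E W\ge\rho t$, where the expectation is over $E_1,\dots,E_t$.

The first pass always returns $P$. Hence the output on $\pi_i$ is determined by $i$ and by the memory state just before the block $F_i$ in the second pass. This state does not depend on $i$. For each $\sigma\in\{0,1\}^s$, let $D_{\sigma,i}$ be the set of edges of $M_i$ that the algorithm outputs when it is resumed in state $\sigma$ and reads $F_i$ (the empty set if it gives no output). These sets are not random. Let $Z_{\sigma,i}$ be the indicator of the event
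\[
|D_{\sigma,i}|\ge\delta N\quad\text{and}\quad D_{\sigma,i}\subseteq E_i .
\]
Applying Lemma~\ref{lem:instance} with the state that the algorithm actually reaches gives $W\le\max_\sigma\sum_i Z_{\sigma,i}$.

For fixed $\sigma$, the variables $Z_{\sigma,1},\dots,Z_{\sigma,t}$ are independent, because $Z_{\sigma,i}$ depends only on $E_i$. A fixed set of $k$ edges of $M_i$ is contained in $E_i$ with probability at most $(1-\delta)^k$. With $c=\delta^2N$, we therefore have $\Pr[Z_{\sigma,i}=1]\le e^{-c}$, and so $\E e^{cZ_{\sigma,i}}\le2$. By Jensen's inequality,
\[
e^{c\rho t}\;\le\;\E e^{cW}\;\le\;\sum_{\sigma}\prod_{i=1}^t\E e^{cZ_{\sigma,i}}\;\le\;2^{s+t}.
\]
Consequently,
\begin{equation}\label{eq:space}
s\ge(\rho\delta^2N-1)\,t .
\end{equation}

Finally, given a large $n$, let $m$ be the largest multiple of $1/\delta$ with $4(2m)^m\le n$, and pad the graphs with isolated vertices. Increasing $m$ by $1/\delta$ multiplies $(2m)^m$ by $m^{O(1)}$. Hence $N\ge n/m^{O(1)}$ and $m=\Theta(\log n/\log\log n)$. Now \eqref{eq:space} gives $s\ge n\,e^{\delta^2m/4}/m^{O(1)}=n^{1+\Omega(1/\log\log n)}$.
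\end{proof}

\begin{remark*}
Although we did not need them, the torus also yields the RS graphs with near-perfect matchings of \cite{kn21}. Let $M_i'=\{a_yb_x : a_xb_y\in M_i\}$. The proof of Lemma~\ref{lem:rs} applies equally to $v=-u_j$, and $M_i'$ is vertex-disjoint from $M_i$. So $M_i$ is induced in $\bigcup_j(M_j\cup M_j')$, and by symmetry so is $M_i'$. The sets $M_i\cup M_i'$ are $t$ disjoint matchings of size $(1-\delta)N$.
\end{remark*}

\section{Algorithm}\label{sec:ub}

The subroutine $\Greedy_d$ reads the edges of a bipartite graph, one side of which has capacity $1$ and the other capacity $d$. It keeps an edge if both endpoints have so far been used fewer times than their capacities. Algorithm~\ref{alg:main} is the algorithm of \cite{kn21}. It stores $O(n)$ edges.

\begin{algorithm}[ht]
\caption{Subsampling with semi-matchings \cite{kn21}.}\label{alg:main}
\textbf{Input:} A stream of $G=(A,B,E)$, a probability $p\in(0,1]$ and an integer $d\ge1$.
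\begin{algorithmic}[1]
\State First pass: compute $M$ with \Greedy.
\State Form $M'$ by keeping each edge of $M$ independently with probability $p$.
\State Second pass: run two copies of $\Greedy_d$, giving capacity $1$ to the endpoints of $M'$:
\Statex \qquad $S_L\gets$ the output on the edges between $A(M')$ and $B\setminus B(M)$;
\Statex \qquad $S_R\gets$ the output on the edges between $B(M')$ and $A\setminus A(M)$.
\State Let $\mathcal P$ be the set of paths $b'aba'$ with $ab'\in S_L$, $ab\in M'$ and $a'b\in S_R$.
\State \textbf{return} $M$ augmented along a largest vertex-disjoint family $\mathcal Q\subseteq\mathcal P$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:main}}

The next lemma is the core of the analysis. We prove it directly in its high-probability form.

\begin{lemma}\label{lem:sample}
Fix a stream of a bipartite graph $H=(X,Y,F)$ with $\nu=\mu(H)\ge1$. Let $X'$ contain each vertex of $X$ independently with probability $p$. Let $S$ be the output of $\Greedy_d$ on the edges between $X'$ and $Y$, where $Y$ has capacity $d$. Then, for all $\lambda\ge0$,
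\[
\Pr\Big[|S|<\frac{dp}{d+p}\,\nu-\lambda\Big]\le e^{-2\lambda^2/\nu}.
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent bits of mean $p$. We reveal $X'$ while scanning the whole stream of $H$. Call $y\in Y$ \emph{full} once it has $d$ edges in $S$. When an edge $xy$ arrives, we skip it if $y$ is full or $x$ has already been \emph{tested}. Otherwise we test $x$: the next unused bit decides whether $x\in X'$, and if so, $xy$ is added to $S$. Vertices that are never tested receive fresh bits at the end.

Each vertex receives its own fresh bit, so $X'$ has the correct distribution. The process also agrees with $\Greedy_d$, because a tested vertex is either outside $X'$ or already matched. If $K$ vertices are tested, then $|S|=\xi_1+\dots+\xi_K$.

Once an edge $xy$ has been processed, $x$ is tested or $y$ is full. The tested and the full vertices therefore form a vertex cover of $H$, and
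\[
\nu\le K+|S|/d .
\]
Let $k=\lceil\frac{d}{d+p}\nu\rceil\le\nu$. If $K<k$, then $K<\frac{d}{d+p}\nu$, so $|S|\ge d(\nu-K)>\frac{dp}{d+p}\nu$. If $K\ge k$, then $|S|\ge\xi_1+\dots+\xi_k$. The event in the lemma thus implies $\xi_1+\dots+\xi_k<pk-\lambda$, and Lemma~\ref{lem:hoeffding} completes the proof.
\end{proof}

From now on, let $\mu=\mu(G)\ge2$, $\lambda=3\sqrt{\mu\ln\mu}$ and $\beta=p/d\in(0,1]$.

\begin{lemma}\label{lem:paths}
With probability at least $1-3\mu^{-18}$,
\[
|\mathcal Q|\ge\frac{\beta}{1+\beta}\big(2\mu-(3+\beta)|M|\big)-3\lambda .
\]
\end{lemma}

\begin{proof}
A maximum matching has at least $\mu-|M|$ edges with an endpoint in $B\setminus B(M)$. Since $M$ is maximal, their other endpoints lie in $A(M)$. So the graph between $A(M)$ and $B\setminus B(M)$ has matching number between $\mu-|M|$ and $\mu$, and the same holds with the sides exchanged. Apply Lemma~\ref{lem:sample} to these two graphs (there is nothing to prove for an empty one) and Lemma~\ref{lem:hoeffding} to $|M'|$. By a union bound, with probability at least $1-3\mu^{-18}$,
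\begin{equation}\label{eq:sizes}
|S_L|,\,|S_R|\ge\frac{dp}{d+p}(\mu-|M|)-\lambda
\qquad\text{and}\qquad |M'|\le p|M|+\lambda .
\end{equation}

Exactly $|S_L|$ edges of $M'$ meet $S_L$, and exactly $|S_R|$ meet $S_R$. Each edge that meets both is the middle edge of exactly one path in $\mathcal P$, so $|\mathcal P|\ge|S_L|+|S_R|-|M'|$. Replace each path by an edge between its two ends. This gives a bipartite multigraph of maximum degree at most $d$, whose matchings correspond to vertex-disjoint families of paths. By Lemma~\ref{lem:konig} and \eqref{eq:sizes},
\[
|\mathcal Q|\ge\frac{|S_L|+|S_R|-|M'|}{d}\ge\frac{2\beta}{1+\beta}(\mu-|M|)-\beta|M|-3\lambda ,
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Assume that the bound of Lemma~\ref{lem:paths} holds, and let $\theta=\min\{\frac{\beta}{1+\beta},\frac1{3+\beta}\}$. Then
\[
|\mathcal Q|\ge\theta\big(2\mu-(3+\beta)|M|\big)-3\lambda .
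\]
Indeed, this follows from the lemma if the bracket is non-negative, and from $|\mathcal Q|\ge0$ otherwise. Since $1-\theta(3+\beta)\ge0$ and $|M|\ge\mu/2$, the output has size
\[
|M|+|\mathcal Q|\ge2\theta\mu+\big(1-\theta(3+\beta)\big)|M|-3\lambda\ge\Big(\frac12+\frac{\theta(1-\beta)}2\Big)\mu-3\lambda .
\]
Here $3\lambda=o(\mu)$. We have $\frac{\beta}{1+\beta}\le\frac1{3+\beta}$ exactly when $\beta\le\sqrt2-1$. Hence
\[
\frac{\theta(1-\beta)}{2}=
\begin{cases}
\frac{\beta}{1+\beta}-\frac\beta2=\big(\frac1{d+p}-\frac1{2d}\big)p & \text{if }\beta\le\sqrt2-1,\\[2pt]
\frac{1-\beta}{6+2\beta}=\frac{d-p}{6d+2p} & \text{otherwise.}
\end{cases}
\]
As a function of $\beta$, the first expression is increasing on its range and the second is decreasing. They agree at $\beta=\sqrt2-1$, where the factor is $2-\sqrt2$. Since $p=d\beta\le1$, this value of $\beta$ is available precisely for $d\in\{1,2\}$.
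\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each proof comes down to exhibiting a small vertex cover. In the lower bound, $C_i$ covers everything except the selected matching, and in particular it covers the diagonal that \Greedy{} finds. In the algorithm, the tested and full vertices cover the whole unsampled graph.

The best approximation factor of a Greedy-first semi-streaming algorithm lies between $2-\sqrt2$ and $\frac23$, and to our knowledge it has not been determined. It would be interesting to know whether the one-pass instances of \cite{ajx26a,ajx26b} can be adapted to contain an equally harmless maximal matching, and so narrow this gap.

\end{document}
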